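\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\TV}{\textnormal{\tiny TV}}
\newcommand{\nb}{\textnormal{(nb)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Non-backtracking and simple random walks]{Comparison of mixing times between non-backtracking and simple random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On every regular graph of degree $r\ge 3$, we show that the total variation mixing time of the non-backtracking random walk is $(r-2)/r$ times that of the simple random walk, up to a square-root error and an arbitrarily small change of precision. Hence one walk has a cutoff exactly when the other does. On vertex-transitive graphs of degree $r$, the ratio of the mixing times tends to $(r-2)/r$ at every fixed precision. For expanders, this solves a problem of Lubetzky and Sly.
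\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Let $G=(V,E)$ be a finite, simple, connected, non-bipartite graph that is regular of degree $r\ge 3$. All graphs in our statements are of this kind. The simple random walk on $G$ has transition matrix $K$, where $K(x,y)=1/r$ for adjacent $x,y$. The non-backtracking walk is not allowed to reverse its last step. It is a Markov chain on the set $\vec E$ of directed edges $e=(e_-,e_+)$, with transition matrix
\[
 B(e,e')=\begin{cases}1/(r-1)&\text{if }e'_-=e_+\text{ and }e'_+\ne e_-,\\ 0&\text{otherwise.}\end{cases}
\]
The two walks converge to the uniform distributions $\pi$ on $V$ and $\vec\pi$ on $\vec E$. With $\|\mu-\nu\|_{\TV}=\max_A\{\mu(A)-\nu(A)\}$, set
\[
 d_{\TV}(t)=\max_{x\in V}\|K^t(x,\cdot)-\pi\|_{\TV},\quad
 d_{\TV}^{\nb}(k)=\max_{e\in\vec E}\|B^k(e,\cdot)-\vec\pi\|_{\TV}.
\]
Both functions are non-increasing. The mixing times $T_{\TV}(\epsilon)$ and $T_{\TV}^{\nb}(\epsilon)$ are the first times at which they are at most $\epsilon$.

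Does the non-backtracking walk mix faster? Alon, Benjamini, Lubetzky and Sodin \cite{ABLS07} compared the exponential rates of convergence of the two walks. Even on an expander, these rates determine the mixing times only up to constant factors, so they do not show which walk mixes first. Lubetzky and Sly \cite{LS10} pointed out this gap and proved that, on a random $r$-regular graph, the non-backtracking walk is faster by the factor $r/(r-2)$. In their concluding remarks, they raised the problem of extending the comparison to all families of vertex-transitive expanders.

The same factor was obtained for Ramanujan graphs by Lubetzky and Peres \cite{LP16}. See also \cite{NS23} and the recent work of Altschuler \cite{A26} on long-range expanders. All of these results concern graphs on which mixing occurs as early as the counting bound $\log_{r-1}|V|$ on the length of a non-backtracking path permits. Our first theorem covers every regular graph and needs no knowledge of either mixing time.

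\begin{thm}\label{t-main}
There is a universal constant $C$ with the following property. For every graph $G$ as above, every $\epsilon\in(0,1)$ and every $0<\eta<\min\{\epsilon,1-\epsilon\}$,
\[
 T_{\TV}^{\nb}(\epsilon+\eta)-\Delta\le\frac{r-2}{r}\,T_{\TV}(\epsilon)\le T_{\TV}^{\nb}(\epsilon-\eta)+\Delta,
\]
where $\Delta=C\big(\eta^{-1}\sqrt{T_{\TV}(\epsilon)/r}+\eta^{-2}\big)$.
\end{thm}

The second inequality is a routine consequence of the covering argument in \cite{LS10,LP16}. The new part is the first one, which says that the gain from forbidding backtracking is always realized. For vertex-transitive graphs, we also remove the change of precision. This solves the problem of Lubetzky and Sly with the exact constant, and shows that expansion is not needed.

\begin{thm}\label{t-trans}
Fix $r\ge 3$ and let $G_n=(V_n,E_n)$ be vertex-transitive graphs of degree $r$ with $|V_n|\ra\infty$. Then
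\[
 \lim_{n\ra\infty}\frac{T_{n,\TV}^{\nb}(\epsilon)}{T_{n,\TV}(\epsilon)}=\frac{r-2}{r},\quad\forall\epsilon\in(0,1).
\]
\end{thm}

Neither theorem assumes a cutoff, which can fail even on cubic expanders \cite{LS11}. When there is one, it passes from either walk to the other. The terminology is recalled in Definition \ref{d-cutoff}.

\begin{thm}\label{t-cutoff}
Let $G_n$ be regular graphs of degrees $r_n\ge 3$, and let $\mathcal F$ and $\mathcal F_{\rm nb}$ be the families of their simple and non-backtracking walks. Set $v_n=(r_n-2)/r_n$ and let $t_n\ra\infty$. Then $\mathcal F$ has a cutoff at time $t_n$ if and only if $\mathcal F_{\rm nb}$ has a cutoff at time $v_nt_n$. Moreover, for $b_n\ge 1$, the two statements below are equivalent.
\begin{itemize}
\item[(1)] $\mathcal F$ has a $(t_n,b_n)$ cutoff.
\item[(2)] $\mathcal F_{\rm nb}$ has a $(v_nt_n,b_n)$ cutoff and $\sqrt{t_n/r_n}=O(b_n)$.
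\end{itemize}
\end{thm}

Theorems \ref{t-dist} and \ref{t-ini} give versions for the distances and for prescribed starting points. On expanders, Theorem \ref{t-profile} shows that the limit profile of each walk determines that of the other. Irregular graphs behave differently. The non-backtracking walk is faster on suitable random graphs with given degrees \cite{BLP19}, but there are graphs of bounded degree on which its lazy version is slower than the lazy simple random walk by a factor of order $\log|V|$ \cite{HP18}.

Our starting point is the idea used by Chen and Saloff-Coste \cite{CS13} to compare lazy and continuous time chains. One writes a process as a Markov chain read at an independent random time with Gaussian fluctuations, and then undoes the averaging over that time. Here the process is the simple random walk, the chain is $B$, and the random time is the distance travelled on the covering tree. The deconvolution argument of \cite{CS13} is used as it stands in Section \ref{ss-profile}. To reach a deterministic time, we follow the refinement of Hermon and Peres \cite{HP17}, who combine a maximal coupling with regularity in time for reversible chains. Three further difficulties arise in our setting. The matrix $B$ is not reversible, or even normal. The simple random walk sees only one endpoint of the current edge. Finally, it cannot be forced through a prescribed initial edge.

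Section \ref{s-clock} contains the definitions and describes the random clocks. Theorems \ref{t-main} and \ref{t-cutoff} are proved in Section \ref{s-comp}. Section \ref{s-trans} treats vertex-transitive graphs and expanders.

\section{Cutoffs and random clocks}\label{s-clock}

The letter $C$ stands for a universal constant whose value may change from line to line. We write $s_n\sim t_n$ when $s_n/t_n\ra 1$, and we set
\[
 q=r-1\ge 2,\quad v=\frac{r-2}{r}\ge\frac13.
\]
For a nonnegative measure $\nu$, the total mass is $|\nu|$ and the integral of $g$ is $\nu(g)$. Inner products and the norm $\|\cdot\|_2$ refer to $\pi$ or $\vec\pi$, and $\|\cdot\|$ is the corresponding operator norm. The largest absolute value of an eigenvalue of $K$ other than $1$ is denoted by $\beta$. Our assumptions on $G$ give $\beta<1$.

\begin{defn}\label{d-cutoff}
Let $t_n\ra\infty$ and $b_n\ge 1$. A family of chains with mixing times $T_n(\cdot)$ has
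\begin{itemize}
\item[(1)] a cutoff at time $t_n$ if $T_n(\epsilon)\sim t_n$ for every $\epsilon\in(0,1)$;
\item[(2)] a $(t_n,b_n)$ cutoff if $b_n=o(t_n)$ and $|T_n(\epsilon)-t_n|=O(b_n)$ for every $\epsilon\in(0,1)$.
\end{itemize}
\end{defn}

For $e\in\vec E$ and $y\in V$, put $Q(e,y)=\one_{\{e_+=y\}}$. If an edge has law $\mu$, then its head has law $\mu Q$. Let $\mu_x$ be the uniform distribution on the $r$ edges with head $x$. Then $\mu_xB$ is uniform on the edges leaving $x$, and $\mu_xB^kQ$ is the law of the endpoint of a uniform non-backtracking path of length $k$ from $x$.

Let $S_t$ be the walk on $\mathbb Z$ that starts at $0$ and has independent steps equal to $1$ with probability $q/r$ and to $-1$ with probability $1/r$. Then
\begin{equation}\label{eq-S}
 \E S_t=vt,\quad\operatorname{Var}(S_t)=\frac{4qt}{r^2}\le\frac{4t}{r}.
\end{equation}
Its reflected version is given by $R_0=0$ and $R_{t+1}=|R_t+S_{t+1}-S_t|$. Both $S_t$ and $R_t$ have the parity of $t$. The first part of the next lemma is standard; see \cite{LS10,LP16}. The second part will allow us to start from a given edge.

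\begin{lem}\label{l-clock}
Let $t,L\ge 0$ be integers.
\begin{itemize}
\item[(1)] For $x\in V$, one has $K^t(x,\cdot)=\E[\mu_xB^{R_t}Q]$. Moreover, $R_t\ge S_t$ and $\E(R_t-S_t)^2\le 24$.
\item[(2)] For $e\in\vec E$,
\[
 \big\|\delta_eB^LQK^t-\E[\delta_eB^{|L+S_t|}Q]\big\|_{\TV}\le q^{-L-1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathbb T$ be the $r$-regular tree covering $G$. The simple random walk on $\mathbb T$ projects to the one on $G$. Its distance from its starting point has the law of $R_t$ and, given this distance, its position is uniform on the corresponding sphere. This gives the identity in (1). The difference $R_t-S_t$ changes only when $R$ leaves $0$, and it then grows by $0$ or $2$. The number of visits of $R$ to $0$ is geometric with return probability $1/q\le 1/2$, so its second moment is at most $6$. This proves (1).

For (2), lift $e$ to an edge $(\tilde x,\tilde y)$ of $\mathbb T$. Call level $k$ the set of vertices at distance $k$ from $\tilde y$ and $k+1$ from $\tilde x$. The uniform distribution on level $k$ projects to $\delta_eB^kQ$. Start a simple random walk on $\mathbb T$ from a uniform point of level $L$. Its projection at time $t$ has law $\delta_eB^LQK^t$. Until it hits $\tilde x$, its level evolves as $L+S_j$. By the gambler's ruin formula, the event $\Gamma=\{\min_{j\le t}(L+S_j)\ge 0\}$ has probability at least $1-q^{-L-1}$.

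The automorphisms of $\mathbb T$ fixing $\tilde x$ and $\tilde y$ act transitively on each level. Hence, given $\Gamma\cap\{L+S_t=k\}$, the position at time $t$ is uniform on level $k$. Both probabilities in (2) therefore dominate the measure $\sum_k\Prob(\Gamma,\,L+S_t=k)\,\delta_eB^kQ$, whose mass is $\Prob(\Gamma)$.
\end{proof}

The next lemma splits the mixed part of a distribution according to the value of the clock. It plays the role of the coupling in \cite[Section 3]{HP17}.

\begin{lem}\label{l-common}
Let $\mu$ be a probability on $\vec E$, let $N$ be a nonnegative integer valued random variable, and set $\epsilon=\|\E[\mu B^NQ]-\pi\|_{\TV}$. There are nonnegative measures $\nu_k\le\Prob(N=k)\,\mu B^k$, $k\ge 0$, whose sum $\nu$ satisfies
\[
 |\nu|=1-\epsilon,\quad\nu Q\le\pi,\quad\nu\le r\vec\pi,\quad\nu B\le\tfrac32\vec\pi.
\]
\end{lem}

\begin{proof}
Write $\xi=\E[\mu B^NQ]$ and define
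\[
 \nu_k(e)=\Prob(N=k)\,\mu B^k(e)\min\{1,\pi(e_+)/\xi(e_+)\},
\]
with $\nu_k(e)=0$ if $\xi(e_+)=0$. Then $\nu Q=\min\{\xi,\pi\}$, which has mass $1-\epsilon$. The last two bounds follow from $\nu(e)\le\nu Q(e_+)$, $\nu B(e)\le\nu Q(e_-)/q$ and $|\vec E|=r|V|$.
\end{proof}

\section{Comparisons of the two walks}\label{s-comp}

By Lemma \ref{l-clock}(1) and convexity,
\begin{equation}\label{eq-easy}
 d_{\TV}(t)\le\E\,d_{\TV}^{\nb}(R_t)\le d_{\TV}^{\nb}(k)+\Prob(S_t<k),\quad\forall t,k\ge 0.
\end{equation}
An average of distributions may be close to $\pi$ when none of them is, so a converse needs information about $B$. The required operator estimates are postponed to Section \ref{ss-proofs}.

\subsection{Mixing times}

\begin{thm}\label{t-dist}
Let $t,k\ge 0$ be integers and set $s=|k-vt|$.
\begin{itemize}
\item[(1)] If $k<vt$, then
\[
 d_{\TV}(t)\le d_{\TV}^{\nb}(k)+\frac{4t}{rs^2}.
\]
\item[(2)] If $k>vt$, then
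\[
 d_{\TV}^{\nb}(k)\le d_{\TV}(t)+\frac{C(1+\sqrt{k/r})}{s}.
\]
\end{itemize}
\end{thm}

Part (2) comes from the following proposition, which replaces any random clock of fixed parity by a slightly later deterministic time.

\begin{prop}\label{p-main}
Let $\mu$, $N$ and $\epsilon$ be as in Lemma \ref{l-common}. Let $a\ge 0$ be an integer such that $N-a$ is always even, and set $\sigma=(\E(N-a)^2)^{1/2}$. Then, for every integer $m\ge 2$,
\[
 \|\mu B^{a+m}-\vec\pi\|_{\TV}\le\epsilon+C\left(\frac{\sigma}{m}+\frac{1}{\sqrt{rm}}\right).
\]
\end{prop}

\begin{proof}
Fix $A\subset\vec E$ and put $g_j=B^j\one_A$, so that $0\le g_j\le 1$. Let $\nu_k,\nu$ be the measures of Lemma \ref{l-common} and let $\Lambda=\{k\ge 0:|k-a|\le m/2\}$. For each $k\in\Lambda$, we have $\mu B^{a+m}(A)=\mu B^k(g_{a+m-k})$. Multiplying by $\Prob(N=k)$ and summing gives
\begin{equation}\label{eq-split}
 \mu B^{a+m}(A)\ge\sum_{k\in\Lambda}\nu_k(g_{a+m-k})\ge\nu(g_m)-\Prob(N\notin\Lambda)-\Sigma,
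\end{equation}
where $\Sigma=\sum_{k\in\Lambda}\nu_k(|g_{a+m-k}-g_m|)$. Markov's inequality shows that $\Prob(N\notin\Lambda)\le 2\sigma/m$.

To estimate $\Sigma$, define a function on $\vec E$ by
\[
 M=\sup_{j\ge m/2-1}|g_{j+2}-g_j|.
\]
By Lemma \ref{l-reg}, $g_{j+2}-g_j\ra 0$ as $j\ra\infty$. Telescoping then gives
\[
 g_{j+2}-g_j=-\sum_{i\ge 0}B^{j+2i}(B^2-I)^2\one_A,
\]
and the same lemma yields
\[
 \|M\|_2\le\sum_{j\ge m/2-1}\|B^j(B^2-I)^2\|\le\frac Cm.
\]
For $j\ge m/2$, we have $|g_{j+2}-g_j|=|B(g_{j+1}-g_{j-1})|\le BM$. If $k\in\Lambda$ and $\nu_k\ne 0$, then $a+m-k$ and $m$ have the same parity and are both at least $m/2$. Thus
\[
 |g_{a+m-k}-g_m|\le\tfrac12|k-a|\,BM.
\]
We apply the Cauchy--Schwarz inequality in the pair $(k,e)$, and then use $(BM)^2\le B(M^2)$ and $\nu B\le\frac32\vec\pi$. The result is
\begin{equation}\label{eq-Sigma}
 \Sigma\le\frac12\Big(\sum_k|\nu_k|(k-a)^2\Big)^{1/2}\big(\nu B(M^2)\big)^{1/2}\le\sigma\|M\|_2\le\frac{C\sigma}{m}.
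\end{equation}

We now bound $\nu(g_m)$ from below. Let $\Pi$ be the operator that averages a function over the edges with the same head. Then $\Pi g_m(e)=h(e_+)$ for some $h:V\ra[0,1]$ with $\pi(h)=\vec\pi(A)$. As $\pi-\nu Q$ is a nonnegative measure of mass $\epsilon$,
\begin{equation}\label{eq-head}
 \nu(\Pi g_m)=\nu Q(h)\ge\vec\pi(A)-\epsilon.
\end{equation}
From $|\nu|\le 1$, $\nu\le r\vec\pi$ and Lemma \ref{l-reg}, we also get
\begin{equation}\label{eq-direction}
 |\nu(g_m-\Pi g_m)|\le\sqrt r\,\|(I-\Pi)B^m\one_A\|_2\le\frac{C}{\sqrt{rm}}.
\end{equation}
Inserting (\ref{eq-Sigma})--(\ref{eq-direction}) in (\ref{eq-split}) gives the required upper bound on $\vec\pi(A)-\mu B^{a+m}(A)$, uniformly in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dist}]
Part (1) follows from (\ref{eq-easy}), (\ref{eq-S}) and Chebyshev's inequality.

For (2), we may assume that $s\ge 8$. Fix $e\in\vec E$ and set $L=\lfloor s/4\rfloor$ and $N=|L+S_t|$. Let $a$ be the integer in $[L+vt,L+vt+2)$ with the parity of $L+t$, and let $m=k-a$. Then $N-a$ is even and $s/2\le m\le k$. Since $a\ge 0$, we have $|N-a|\le|L+S_t-a|$. Together with $t\le 3k$, this gives
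\[
 \sigma\le 2\sqrt{t/r}+2\le C(1+\sqrt{k/r}),\quad\frac{1}{\sqrt{rm}}\le\frac{\sqrt{k/r}}{m}.
\]
By Lemma \ref{l-clock}(2) and convexity,
\[
 \|\E[\delta_eB^NQ]-\pi\|_{\TV}\le d_{\TV}(t)+2^{-s/4}\le d_{\TV}(t)+C/s.
\]
Now apply Proposition \ref{p-main} with $\mu=\delta_e$ and maximize over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Write $T=T_{\TV}(\epsilon)$. For a constant $A\ge 1$, let
\[
 k=\big\lceil vT+A\big(\eta^{-1}\sqrt{T/r}+\eta^{-2}\big)\big\rceil,\quad s=k-vT.
\]
Since $\sqrt{k/r}\le\sqrt{T/r}+\sqrt s$, Theorem \ref{t-dist}(2) gives
\[
 d_{\TV}^{\nb}(k)\le\epsilon+C\eta\,(2A^{-1}+A^{-1/2}).
\]
For a large enough universal $A$, this is at most $\epsilon+\eta$, which proves the first inequality.

For the second, we may assume that $T\ge 1$. Take $t=T-1$ and $k=T_{\TV}^{\nb}(\epsilon-\eta)$. As $d_{\TV}(t)>\epsilon$, Theorem \ref{t-dist}(1) shows that either $k\ge vt$ or $\eta r(vt-k)^2\le 4t$. In both cases, $vT\le k+1+2\sqrt{T/(r\eta)}$.
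\end{proof}

\begin{rem}
The square root in Theorem \ref{t-main} cannot be improved. On a random regular graph of fixed degree, $T_{\TV}^{\nb}(\epsilon)=\log_q|V|+O(1)$, whereas $|vT_{\TV}(\epsilon)-\log_q|V||$ has order $\sqrt{\log|V|}$ for $\epsilon\ne 1/2$. See \cite[Theorems 1 and 2]{LS10}.
\end{rem}

\subsection{Cutoff times and windows}

Theorem \ref{t-cutoff} requires a lower bound on the window of the simple random walk. We obtain it by viewing $K^2$ as a lazy chain. The next proposition is a form of the square-root bound on windows in \cite[Section 3]{CS13} that keeps track of the degree.

\begin{prop}\label{p-window}
For $x\in V$ and $j\ge 1$,
\[
 \|K^{2j+2}(x,\cdot)-K^{2j}(x,\cdot)\|_{\TV}\le C\sqrt{r/j}.
\]
\end{prop}

\begin{proof}
Since $K^2(x,x)=1/r$, we may write $K^2=\frac1rI+\frac qrK'$ with $K'$ stochastic. Then $K^{2j}=\E[(K')^{Y_j}]$, where $Y_j$ is binomial with parameters $j$ and $q/r$. The quantity to be estimated is at most the total variation distance between the laws of $Y_{j+1}$ and $Y_j$. By convexity, this is at most the distance between the laws of $Y_j+1$ and $Y_j$. By unimodality, the latter equals $\max_i\Prob(Y_j=i)$. For a binomial law, this maximum is at most $C/\sqrt{\operatorname{Var}(Y_j)}$, and $\operatorname{Var}(Y_j)=jq/r^2\ge 2j/(3r)$.
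\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cutoff}]
Each of the cutoff properties in the statement implies that $T_{n,\TV}(\epsilon)=O(t_n)$ for all $\epsilon$. For $\mathcal F$ this is immediate, and for $\mathcal F_{\rm nb}$ it follows from the second inequality of Theorem \ref{t-main}.

Fix $\epsilon\in(0,1)$, and set $\eta=\frac13\min\{\epsilon,1-\epsilon\}$ and $w_n=1+\sqrt{t_n/r_n}$. Theorem \ref{t-main}, used at $\epsilon\pm\eta$ and at $\epsilon$, gives
\[
 v_nT_{n,\TV}(\epsilon+\eta)-O(w_n)\le T_{n,\TV}^{\nb}(\epsilon)\le v_nT_{n,\TV}(\epsilon-\eta)+O(w_n)
\]
and
\[
 T_{n,\TV}^{\nb}(\epsilon+\eta)-O(w_n)\le v_nT_{n,\TV}(\epsilon)\le T_{n,\TV}^{\nb}(\epsilon-\eta)+O(w_n).
\]
As $w_n=o(t_n)$ and $1/3\le v_n\le 1$, the assertion on cutoff times follows. So does the equivalence of (1) and (2), once we know that (1) forces $\sqrt{t_n/r_n}=O(b_n)$.

Assume (1). Let $2i_n$ be the largest even integer below $T_{n,\TV}(3/4)$, and let $2j_n$ be the smallest even integer above $T_{n,\TV}(1/4)$. Then $2i_n\sim t_n$ and $j_n-i_n=O(b_n)$. By Proposition \ref{p-window},
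\[
 \tfrac12\le d_{n,\TV}(2i_n)-d_{n,\TV}(2j_n)\le C(j_n-i_n)\sqrt{r_n/i_n},
\]
which is the bound we needed.
\end{proof}

\subsection{Walks with specified initial vertices}

For $x\in V$, define the non-increasing functions
\begin{equation}\label{eq-ini}
 d_{\TV}(x,t)=\|K^t(x,\cdot)-\pi\|_{\TV},\quad d_{\TV}^{\nb}(x,k)=\|\mu_xB^k-\vec\pi\|_{\TV}.
\end{equation}

\begin{thm}\label{t-ini}
Theorems \ref{t-main}, \ref{t-cutoff} and \ref{t-dist} remain true when a vertex is chosen in each graph and all distances, mixing times and cutoffs are defined by \textnormal{(\ref{eq-ini})}.
\end{thm}

\begin{proof}
Inequality (\ref{eq-easy}) holds for each initial vertex separately. In the proof of Theorem \ref{t-dist}(2), take $\mu=\mu_x$ and $N=R_t$, and let $a$ be the integer in $[vt,vt+2)$ with the parity of $t$. By Lemma \ref{l-clock}(1), Proposition \ref{p-main} applies with $\epsilon=d_{\TV}(x,t)$ and $\sigma\le 2\sqrt{t/r}+7$. The other two theorems were deduced from Theorem \ref{t-dist} and Proposition \ref{p-window} alone.
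\end{proof}

\begin{rem}
One may prefer to observe only the vertex occupied by the non-backtracking walk, as in \cite{ABLS07,NS23}. Our comparisons are unchanged if $d_{\TV}^{\nb}(k)$ is replaced by $\sup_{j\ge k}\max_x\|\mu_xB^jQ-\pi\|_{\TV}$ in Theorems \ref{t-main}--\ref{t-cutoff} and \ref{t-dist}. Indeed, this quantity is at most $d_{\TV}^{\nb}(k)$ and still satisfies (\ref{eq-easy}).
\end{rem}

\subsection{Proofs of the operator estimates}\label{ss-proofs}

On $L^2(\vec\pi)$, consider the operators
\[
 Jg(e)=g(e_+,e_-),\quad\Pi g(e)=\frac1r\sum_{e':\,e'_+=e_+}g(e').
\]
The first is a self-adjoint involution, and the second is the orthogonal projection onto the functions of the head. The definition of $B$ reads
\begin{equation}\label{eq-B}
 B=q^{-1}(r\Pi-I)J=\big(\Pi-q^{-1}(I-\Pi)\big)J.
\end{equation}
In particular, $\|B\|\le 1$. If $u(e)=\phi(e_+)$, then $\Pi Ju(e)=K\phi(e_+)$.

The next lemma says that $B^2$ is as regular in time as a reversible chain, and that the walk forgets its direction. The orthogonal decomposition in the proof is that of \cite{LP16}. The use of such regularity to pass from smoothed to individual spherical averages on a tree goes back to Nevo and Stein \cite{NS94}.

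\begin{lem}\label{l-reg}
For all $j\ge 0$,
\[
 \|B^j(B^2-I)\|\le\frac{C}{j+1},\quad\|B^j(B^2-I)^2\|\le\frac{C}{(j+1)^2}
\]
and
\[
 \|(I-\Pi)B^{j+1}\|\le\frac{C}{r\sqrt{j+1}}.
\]
\end{lem}

\begin{proof}
Let $(\phi_i)$ be an orthonormal basis of $L^2(\pi)$ with $K\phi_i=\lambda_i\phi_i$. Put $u_i(e)=\phi_i(e_+)$ and let $\mathcal H_i$ be the span of $u_i$ and $Ju_i$. Since $\Pi u_i=u_i$ and $\Pi Ju_i=\lambda_iu_i$, the spaces $\mathcal H_i$ are mutually orthogonal and invariant under $\Pi$ and $J$. The orthogonal complement $\mathcal H'$ of their sum is invariant too. So it is enough to bound $p(B)$ on each of these spaces, where $p(z)=z^j(z^2-1)$.

On $\mathcal H'$ we have $\Pi=0$ and $B=-J/q$, so the norm of $p(B)$ is at most $2^{-j}$. On $\mathcal H_i$, (\ref{eq-B}) gives $BJu_i=u_i$ and $qBu_i=r\lambda_iu_i-Ju_i$, whence
\[
 qB^2-r\lambda_iB+I=0.
\]
Let $z_1,z_2$ be the roots of $qz^2-r\lambda_iz+1$, with $|z_1|\ge|z_2|$. Their product is $1/q\le 1/2$. Let $p[z_1,z_2]$ be the divided difference of $p$, read as $p'(z_1)$ if $z_1=z_2$. On the complexification of $\mathcal H_i$,
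\[
 p(B)=p(z_2)I+p[z_1,z_2](B-z_2I),
\]
and this operator has norm at most $|p(z_2)|+2|p[z_1,z_2]|$.

If $|z_1|\le 5/6$, we bound $p$ and $p'$ on the disc of radius $5/6$, and find that the norm is at most $C(j+1)(5/6)^j$. If $|z_1|>5/6$, then $|z_2|<3/5$, so the roots are real and $|z_1-z_2|\ge 7/30$. They lie in $[-1,1]$, because $q|z|+1/|z|>r$ for $|z|>1$. As $|p|\le 2/(j+2)$ on $[-1,1]$, the norm is at most $C/(j+1)$ in this case too. This proves the first estimate. The second follows from the factorization
\[
 B^j(B^2-I)^2=B^{\lfloor j/2\rfloor}(B^2-I)\cdot B^{\lceil j/2\rceil}(B^2-I).
\]

Finally, (\ref{eq-B}) gives $\Pi B=\Pi J$ and $(I-\Pi)B=-q^{-1}(I-\Pi)J$. Since $J$ is an isometry, every $f$ satisfies
\begin{align*}
 (q^2-1)\|(I-\Pi)Bf\|_2^2&=\|f\|_2^2-\|Bf\|_2^2\\
 &\le\|f\|_2^2-\|B^2f\|_2^2\le 2\|f\|_2\|(B^2-I)f\|_2.
\end{align*}
Take $f=B^jg$, and use the first estimate together with $q^2-1\ge r^2/3$.
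\end{proof}

\subsection{A remark on the spectral gap}

Formula (\ref{eq-B}) also transfers a spectral gap from $K$ to $B$. The exact rate is computed in \cite{ABLS07}. The following crude bound is all that we need in Section \ref{ss-profile}.

\begin{lem}\label{l-gap}
If $\vec\pi(g)=0$, then $\|B^2g\|_2\le\theta\|g\|_2$, where $\theta=1-(1-\beta)/4$.
\end{lem}

\begin{proof}
We restrict all operators to the functions of mean zero. Set $U=2\Pi-I$ and $W=q^{-1}I+(1-q^{-1})\Pi$. Then $U$ is an isometry commuting with $W$, and $B=UWJ$. Hence $\|B^2\|=\|WJW\|$. The expansion of $WJW$ is a convex combination of four contractions. One of them is $\Pi J\Pi$, which has norm $\beta$ and weight $(1-q^{-1})^2\ge 1/4$.
\end{proof}

\section{Vertex-transitive graphs and expanders}\label{s-trans}

In this section the degree $r$ is fixed. We first prove Theorem \ref{t-trans}, and then compare the two walks on the scale of the fluctuations of the clock.

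\subsection{The ratio of mixing times}

The change of precision in Theorem \ref{t-main} matters only if $d_{\TV}$ stays near $\epsilon$ for a time comparable to $T_{\TV}(\epsilon)$. Transitivity rules this out.

\begin{prop}\label{p-plateau}
For the graphs in Theorem \ref{t-trans} and every $\epsilon\in(0,1)$,
\[
 \lim_{\eta\downarrow 0}\limsup_{n\ra\infty}\frac{T_{n,\TV}(\epsilon-\eta)}{T_{n,\TV}(\epsilon+\eta)}=1.
\]
\end{prop}

\begin{proof}
The law of the walk at time $t$ is carried by at most $r^t$ vertices, so $T_{n,\TV}(\epsilon')\ra\infty$ for every $\epsilon'<1$. Suppose that the proposition fails. After passing to a subsequence, there are $\delta>0$ and $\eta_n\ra 0$ with
\[
 T_{n,\TV}(\epsilon-\eta_n)>(1+3\delta)T_{n,\TV}(\epsilon+\eta_n).
\]
We drop most indices $n$, and set $t=T_{\TV}(\epsilon+\eta_n)$ and $s=\lceil\delta t\rceil$. Then $t\ra\infty$ and, for large $n$,
\begin{equation}\label{eq-flat}
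 |d_{\TV}(j)-\epsilon|\le\eta_n,\quad\forall\, t\le j\le t+2s.
\end{equation}
Fix a vertex $o$ and let $f_j=K^j(o,\cdot)/\pi$. By transitivity, $d_{\TV}(j)=d_{\TV}(o,j)$.

\smallskip
\emph{Step 1. With $\gamma=1-\beta^2$, we have $\liminf\gamma t>0$.}
Suppose that $\gamma t\ra 0$ along a subsequence. We use a spectral embedding, as in \cite{LeP13}. Choose an eigenvalue of $K$ of modulus $\beta$ and an orthonormal basis $\psi_1,\dots,\psi_D$ of its eigenspace, and set $\Psi=D^{-1/2}(\psi_1,\dots,\psi_D)$. Automorphisms of $G$ act orthogonally on the eigenspace, so $|\Psi(x)|=1$ for every $x$. Consequently,
\begin{equation}\label{eq-embed}
 \sum_yK^{2j}(x,y)|\Psi(y)-\Psi(x)|^2=2(1-\beta^{2j})\le 2j\gamma.
\end{equation}
Fix $\rho>0$ and let $\mathcal B(x)=\{y:|\Psi(y)-\Psi(x)|<\rho\}$. By (\ref{eq-embed}) with $j=t$, we have $K^{2t}(x,\mathcal B(x))\ra 1$. As $d_{\TV}(2t)\le\epsilon+\eta_n$, it follows that $\pi(\mathcal B(x))\ge 1-\epsilon-o(1)$, uniformly in $x$.

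By (\ref{eq-embed}) with $j=1$, we have $|\Psi(y)-\Psi(x)|^2\le 2r^2\gamma=o(1)$ whenever $K^2(x,y)>0$. The chain $K^2$ is irreducible. Since $\pi(\Psi)=0$, some vertex $y$ satisfies $|\Psi(y)-\Psi(o)|\ge\sqrt2$. For large $n$, a path of $K^2$ from $o$ to $y$ therefore contains vertices $x_i$, $0\le i\le\lfloor 1/(3\rho)\rfloor$, with
\[
 3i\rho\le|\Psi(x_i)-\Psi(o)|<(3i+1)\rho.
\]
The sets $\mathcal B(x_i)$ are disjoint, so $(1-\epsilon)/(3\rho)\le 1$. This is false for small $\rho$.

\smallskip
\emph{Step 2. For $\tau=t$ and for $\tau=t+s$,}
\begin{equation}\label{eq-singular}
 \pi(f_\tau>2)\ra 0,\quad\pi\big(f_\tau\one_{\{f_\tau\le 2\}}\big)\ra 1-\epsilon.
\end{equation}
Let $u=\max\{f_\tau-1,0\}$, $h=\max\{1-f_\tau,0\}$ and $w=\min\{u,1\}$. We have $\pi(u)=\pi(h)=d_{\TV}(\tau)$ and $f_{\tau+j}-1=K^ju-K^jh$. Hence
\[
 d_{\TV}(\tau)-d_{\TV}(\tau+j)=\pi(\min\{K^ju,K^jh\}).
\]
Since $w\le u$ and both $w$ and $h$ take values in $[0,1]$, (\ref{eq-flat}) implies
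\begin{equation}\label{eq-overlap}
 0\le\langle K^jw,K^jh\rangle\le 2\eta_n,\quad\forall\, 0\le j\le s.
\end{equation}
With the eigenbasis $(\phi_i)$ of $K$, define
\[
 \Theta_n(z)=\sum_{i:\,\lambda_i\ne 0}|\lambda_i|^{2sz}\langle w,\phi_i\rangle\langle h,\phi_i\rangle,\quad\operatorname{Re}z>0.
\]
These functions are holomorphic and bounded by $\|w\|_2\|h\|_2\le 1$. For $j\ge 1$, we have $\Theta_n(j/s)=\langle K^jw,K^jh\rangle$. By (\ref{eq-overlap}) and $s\ra\infty$, every locally uniform subsequential limit of $\Theta_n$ vanishes on $(0,1]$, and so vanishes identically. Montel's theorem then gives $\Theta_n\ra 0$ pointwise.

For real $z>0$, separating the constant eigenfunction gives
\[
 |\Theta_n(z)-\pi(w)\pi(h)|\le\beta^{2sz}\le e^{-\gamma sz}.
\]
Let $n\ra\infty$ and then $z\ra\infty$. By Step 1, we obtain $\pi(w)\pi(h)\ra 0$. As $\pi(h)\ra\epsilon>0$, this means that $\pi(w)\ra 0$. Now (\ref{eq-singular}) follows from $\pi(\min\{f_\tau,1\})=1-d_{\TV}(\tau)$ and the pointwise bounds
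\[
 \one_{\{f_\tau>2\}}\le w,\quad\big|f_\tau\one_{\{f_\tau\le 2\}}-\min\{f_\tau,1\}\big|\le w.
\]

\smallskip
\emph{Step 3. The contradiction.}
Let $(X_j)$ be the simple random walk from $o$ and consider the events
\[
 A_j=\{K^t(X_j,X_{j+t})\le 2/|V|\}.
\]
By transitivity and the Markov property, the conditional probability of $A_j$ given $X_0,\dots,X_j$ is the constant $b=\pi(f_t\one_{\{f_t\le 2\}})$. By Step 2, $b\ra 1-\epsilon$. In the same way, the probability of the symmetric difference $A_j\triangle A_{j+s}$ does not depend on $j$.

Let $m=\lceil 1/\delta\rceil$. Since $ms\ge t$, the events $A_0$ and $A_{ms}$ are independent, and
\[
 2b(1-b)=\Prob(A_0\triangle A_{ms})\le m\,\Prob(A_0\triangle A_s).
\]
It follows that
\begin{equation}\label{eq-gain}
 \Prob(A_0\cup A_s)=b+\tfrac12\Prob(A_0\triangle A_s)\ge 1-\epsilon+\frac{\epsilon(1-\epsilon)}{m}-o(1).
\end{equation}
On the other hand, $K^s$ is doubly stochastic, so for every $y\in V$,
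\begin{align*}
 \Prob(A_0,\,X_{t+s}=y)&\le\sum_x\frac{2}{|V|}K^s(x,y)=2\pi(y),\\
 \Prob(A_s,\,X_{t+s}=y)&\le\sum_xK^s(o,x)\frac{2}{|V|}=2\pi(y).
\end{align*}
Splitting according to whether $f_{t+s}(X_{t+s})\le 2$ and using (\ref{eq-singular}), we get
\[
 \Prob(A_0\cup A_s)\le\pi\big(f_{t+s}\one_{\{f_{t+s}\le 2\}}\big)+4\pi(f_{t+s}>2)\ra 1-\epsilon.
\]
This contradicts (\ref{eq-gain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-trans}]
Fix $0<\eta<\frac12\min\{\epsilon,1-\epsilon\}$. The times $T_{n,\TV}(\epsilon\pm\eta)$ tend to infinity, so Theorem \ref{t-main} gives
\[
 (v-o(1))T_{n,\TV}(\epsilon+\eta)\le T_{n,\TV}^{\nb}(\epsilon)\le(v+o(1))T_{n,\TV}(\epsilon-\eta).
\]
Also, $T_{n,\TV}(\epsilon+\eta)\le T_{n,\TV}(\epsilon)\le T_{n,\TV}(\epsilon-\eta)$. Divide, let $n\ra\infty$, and then let $\eta\downarrow 0$ using Proposition \ref{p-plateau}.
\end{proof}

\subsection{Limit profiles}\label{ss-profile}

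Let $G_n$ be graphs of degree $r$ with $\sup_n\beta_n<1$. Fix $x_n\in V_n$ and $t_n\ra\infty$, and set, for $c\in\mathbb R$,
\[
 F_n(c)=d_{n,\TV}(x_n,\lfloor t_n+c\sqrt{t_n}\rfloor),\quad
 f_n(c)=d_{n,\TV}^{\nb}(x_n,\lfloor vt_n+c\sqrt{t_n}\rfloor).
\]
Distances at negative times are taken to be $1$. Let $Z$ be a standard normal variable and let $\kappa=2\sqrt q/r$.

\begin{thm}\label{t-profile}
In this setting, each of the following implies the other.
\begin{itemize}
\item[(1)] $F_n$ converges almost everywhere.
\item[(2)] $f_n$ converges almost everywhere.
\end{itemize}
If they hold and $f$ is the limit of $f_n$, then
\begin{equation}\label{eq-conv}
 \lim_{n\ra\infty}F_n(c)=\E f(vc+\kappa Z),\quad\forall c\in\mathbb R.
\end{equation}
If the graphs are vertex-transitive, the same is true when $F_n$ and $f_n$ are defined by the maximal distances $d_{n,\TV}$ and $d_{n,\TV}^{\nb}$.
\end{thm}

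We use the following fact, which is the key lemma of \cite[Section 3]{CS13} up to an affine change of variables and values: a bounded measurable function whose convolution with a Gaussian density is constant is itself constant almost everywhere. In particular, this convolution is injective on $L^\infty(\mathbb R)$. We also need to know that, on an expander, the convexity bound in (\ref{eq-easy}) is nearly an equality.

\begin{prop}\label{p-exp}
Let $\mu$, $N$ and $\epsilon$ be as in Lemma \ref{l-common}, and let $\theta$ be as in Lemma \ref{l-gap}. If $N$ takes values in $\{0,\dots,l\}$, then
\[
 \E\|\mu B^{N+2j}-\vec\pi\|_{\TV}\le\epsilon+\sqrt{r(l+1)}\,\theta^j,\quad\forall j\ge 0.
\]
\end{prop}

\begin{proof}
For $0\le k\le l$, choose $A_k\subset\vec E$ maximizing $\vec\pi(A_k)-\mu B^{k+2j}(A_k)$, and let $g_k=B^{2j}\one_{A_k}-\vec\pi(A_k)$. By Lemma \ref{l-gap}, $\|g_k\|_2\le\theta^j$. The measures of Lemma \ref{l-common} satisfy
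\[
 \Prob(N=k)\,\mu B^{k+2j}(A_k)\ge\nu_k(B^{2j}\one_{A_k})=|\nu_k|\,\vec\pi(A_k)+\nu_k(g_k).
\]
Since $\nu_k\le r\vec\pi$, we have $|\nu_k(g_k)|\le\sqrt{r|\nu_k|}\,\theta^j$. Hence
\[
 \Prob(N=k)\|\mu B^{k+2j}-\vec\pi\|_{\TV}\le\Prob(N=k)-|\nu_k|+\sqrt{r|\nu_k|}\,\theta^j.
\]
Sum over $k$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-profile}]
The functions $f_n$ are non-increasing with values in $[0,1]$. By Helly's theorem, every subsequence has a further subsequence along which $f_n$ converges pointwise to a non-increasing function $f$. We claim that (\ref{eq-conv}) holds along it.

Fix $c$, and put $\tau_n=\lfloor t_n+c\sqrt{t_n}\rfloor$ and $j_n=\lceil t_n^{1/4}\rceil$. By Lemma \ref{l-clock}(1), Proposition \ref{p-exp} and convexity,
\begin{equation}\label{eq-sandwich}
 \E\,d_{n,\TV}^{\nb}(x_n,R_{\tau_n}+2j_n)-o(1)\le F_n(c)\le\E\,d_{n,\TV}^{\nb}(x_n,R_{\tau_n}).
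\end{equation}
By (\ref{eq-S}), Lemma \ref{l-clock}(1) and the central limit theorem, $(R_{\tau_n}-vt_n)/\sqrt{t_n}$ converges in law to $vc+\kappa Z$. Adding $2j_n$ to $R_{\tau_n}$ does not change this limit. By monotonicity, $f_n(y_n)\ra f(y)$ whenever $y_n\ra y$ and $f$ is continuous at $y$. As $f$ has at most countably many discontinuities, both sides of (\ref{eq-sandwich}) tend to $\E f(vc+\kappa Z)$. This proves the claim.

The claim shows that (2) implies (\ref{eq-conv}), and hence (1). Conversely, if (1) holds, then all subsequential limits of $f_n$ have the same Gaussian convolution, so they agree almost everywhere. Being monotone, they agree at every continuity point of any one of them. This gives (2).

Suppose finally that the graphs are vertex-transitive. Then $F_n$ does not depend on $x_n$. Let $e_{n,1},\dots,e_{n,r}$ be the edges with head $x_n$, and define $f_{n,i}$ in the same way as $f_n$, with initial distribution $\delta_{e_{n,i}}$ in place of $\mu_{x_n}$. The rescaled maximal distance is $\max_if_{n,i}$. Pass to a subsequence along which $f_n\ra f$ and $f_{n,i}\ra f^{(i)}$ for all $i$. By convexity, $f\le\frac1r\sum_if^{(i)}$.

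Apply Proposition \ref{p-exp} with $\mu=\delta_{e_{n,i}}$, $N=|j_n+S_{\tau_n}|$ and $j=j_n$. By Lemma \ref{l-clock}(2), the corresponding $\epsilon$ is at most $F_n(c)+o(1)$. Passing to the limit as above, we obtain
\[
 \E f^{(i)}(vc+\kappa Z)\le\E f(vc+\kappa Z),\quad\forall c\in\mathbb R,\ 1\le i\le r.
\]
In view of the convexity bound, these are all equalities. Injectivity now gives $f^{(i)}=f$ almost everywhere. Thus $\max_if_{n,i}$ and $f_n$ have the same subsequential limits, up to null sets, and the last assertion follows.
\end{proof}

The choice $f=\one_{(-\infty,0)}$ characterizes the Gaussian profile found in \cite{LS10,LP16,A26}, wherever the cutoff may be located.

\begin{cor}\label{c-gauss}
Let $G_n$ be vertex-transitive graphs of degree $r$ with $\sup_n\beta_n<1$, and let $t_n\ra\infty$. The two statements below are equivalent.
\begin{itemize}
\item[(1)] For every $c\in\mathbb R$,
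\[
 \lim_{n\ra\infty}d_{n,\TV}(\lfloor t_n+c\sqrt{t_n}\rfloor)=\Prob\left(Z>\frac{(r-2)c}{2\sqrt{r-1}}\right).
\]
\item[(2)] For every $\epsilon\in(0,1)$, $T_{n,\TV}^{\nb}(\epsilon)=\frac{r-2}{r}t_n+o(\sqrt{t_n})$.
\end{itemize}
\end{cor}

\begin{rem}
It is conjectured that the simple random walk on vertex-transitive expanders always has a cutoff; see \cite{LS10,A26}. We do not decide this. By Theorem \ref{t-cutoff}, it is equivalent to the same statement for the non-backtracking walk.
\end{rem}

\end{document}
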